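\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sms}{\Sigma-\Sigma}
\newcommand{\dA}{\dim_{\mathrm{A}}}
\newcommand{\norm}[1]{\|#1\|}

\title{Instance optimality in probability for general models:\\ the exact threshold on the number of linear measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decoder is instance optimal if its error is at most a constant times the distance from the signal to a given model. Bourrier, Davies, Peleg, P\'erez and Gribonval showed that for most usual models an $\ell^2/\ell^2$ guarantee of this kind cannot hold for all signals at once under substantial dimension reduction. They asked when instance optimality can hold for each signal, with high probability over a random measurement operator.

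We answer this question for every subset of every real Banach space, the error and the distance to the model being measured in the norm of the space. Finitely many measurements suffice if and only if the model has finite Assouad dimension and satisfies an averaged, dimension-free form of the Restricted Isometry Property. The second condition is automatic in finite dimension, in Hilbert spaces and in $L^p$ for $1\le p\le2$.

When both conditions hold, the Assouad dimension is an exact threshold. Above it, a noise-blind decoder succeeds with probability as close to one as desired. Below it, no scheme has a success probability bounded away from zero, whatever the constant. In particular, if any finite number of measurements is enough, then the first integer exceeding the Assouad dimension is enough.

In the $L^p$ spaces above we also determine, for every model and up to universal factors, the number of measurements needed for a prescribed large constant. In Hilbert spaces, the constant $1+\epsilon$ costs $O(1/\epsilon)$ times the doubling dimension. Applications include sparse inverse covariance matrices without a conditioning assumption and Gaussian mixtures without a separation assumption.
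\end{abstract}

\section{Introduction}

A linear inverse problem asks for a signal $x$ in a normed space $E$, given $m$ linear measurements $Mx\in\R^m$. When $m$ is smaller than the dimension of $E$, the missing information has to come from a model, that is, a set $\Sigma\subset E$ near which the signal is expected to lie. Sparse vectors, low-rank matrices, manifolds and mixtures of densities are familiar examples.

It is commonly expected that the number of measurements should be governed by the ``dimension'' of the model. For a general set there are many dimensions, and they disagree. This paper identifies the one that governs stable recovery from random measurements.

\subsection{Instance optimality in probability}

A decoder $\Delta:\R^m\to E$ is \emph{instance optimal} with constant $C$ if
\begin{equation}\label{eq:io}
\norm{x-\Delta(Mx)}\le C\,d(x,\Sigma),\qquad\text{where } d(x,\Sigma)=\inf_{z\in\Sigma}\norm{x-z}.
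\end{equation}
Cohen, Dahmen and DeVore \cite{CDD} proved that for $k$-sparse vectors of $\R^n$ and the Euclidean norm, \eqref{eq:io} can hold for all $x$ only if $m$ is proportional to $n$. They also proved that with $O(k\log(n/k))$ random measurements it holds for each fixed $x$ with high probability. This is \emph{instance optimality in probability}.

Bourrier et al.\ \cite{BDPPG} developed the uniform theory for arbitrary models. They characterized the existence of an instance optimal decoder by a Null Space Property, and extended the impossibility result to every model such that $\sms$ contains an orthonormal basis. The probabilistic theory was left open. Their paper closes with the challenge of understanding in which dimension reduction scenarios there exist a distribution on $M$ and a decoder satisfying \eqref{eq:io} with high probability.

\subsection{Dimensions of a general model}

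Several partial answers are known.

\emph{Uniform embeddings.} A random operator satisfies the Restricted Isometry Property (RIP) on $\sms$ when the \emph{normalized} differences of elements of $\Sigma$ form a set of small box-counting dimension \cite{PDG}. Nonuniform sufficient conditions are given in \cite{KG}. Assumptions on the box-counting dimension of $\Sigma$ or on the Assouad dimension of $\sms$ give linear embeddings with H\"older or log-Lipschitz inverses \cite{Rob}, which fall short of the linear bound \eqref{eq:io}.

\emph{Almost sure recovery.} Exact recovery of almost every signal of the model is possible once $m$ exceeds a Minkowski or Hausdorff dimension \cite{ABDKR,BGS}. If $m$ exceeds the Assouad dimension of a compact subset of $\R^n$, Bara\'nski, Gutman and \'Spiewak \cite{BGS} obtain an inverse that is pointwise Lipschitz up to a logarithmic factor. For signals drawn from a prior, approximate covering numbers give upper and lower bounds that differ by the logarithm of the signal-to-noise ratio \cite{JKDP}.

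\emph{Doubling dimension.} The closest works come from sketching. Indyk and Naor \cite{IN} showed that, in Euclidean space, a Gaussian map with $O(\epsilon^{-2}\log(2/\epsilon))$ rows per unit of doubling dimension preserves $(1+\epsilon)$-approximate nearest neighbors. Backurs, Indyk, Price, Razenshteyn and Woodruff \cite{BIPRW} studied sparse recovery in general norms. \emph{Assuming} that distances can be estimated from a linear sketch, they bound $m$ in terms of the doubling dimension, up to an additive error term in \eqref{eq:io}. They also prove a lower bound in terms of the doubling dimension for norms of polynomial aspect ratio. They conjecture that some form of their sketching assumption is necessary.

None of these results gives a necessary and sufficient condition for a general model and norm, or locates the threshold on $m$.

\subsection{Contributions of this work}

\subsubsection{A characterization for every model and every norm}

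Let $m_*(\Sigma)$ be the least number of random linear measurements for which \eqref{eq:io} holds for each $x$ with probability at least $2/3$, with some finite $C$. Let $\dA\Sigma$ be the Assouad dimension. Our main result (Theorem~\ref{thm:main}) is that $m_*(\Sigma)$ is finite if and only if $\dA\Sigma$ is finite and $\Sigma$ satisfies a property that we call the \emph{Averaged RIP}. In that case
\begin{equation}\label{eq:main}
\dA\Sigma\ \le\ m_*(\Sigma)\ \le\ \lfloor\dA\Sigma\rfloor+1 .
\end{equation}
The linear structure of the problem therefore only decides whether $m_*$ is finite. Its value is read from the metric of $\Sigma$, exactly if $\dA\Sigma$ is not an integer and to within one measurement otherwise. The Averaged RIP is a sketching property, so its necessity confirms a form of the conjecture of \cite{BIPRW}.

\subsubsection{The price of a given constant}

A scale-dependent version $\dim_C\Sigma$ of the Assouad dimension gives the number of measurements needed for the constant $C$, up to universal factors (Theorem~\ref{thm:tradeoff}). In a Hilbert space, the constant $1+\epsilon$ is reached with $O(1/\epsilon)$ measurements per unit of doubling dimension (Theorem~\ref{thm:l2}). This improves on the dependence on $\epsilon$ that follows from \cite{IN}, and it is optimal already for sparse vectors \cite{PW}.

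\subsubsection{Two models from the original discussion}

The authors of \cite{BDPPG} ask whether Gaussian graphical models admit a compressive instance optimality property, and call for sharper results on Gaussian mixtures. In the probabilistic setting, we show that one measurement more than the number of parameters suffices for both. A logarithmic factor more gives a universal constant.

\subsection{Structure of the paper}

Section~\ref{sec:char} sets up the framework and states the characterization. Section~\ref{sec:quant} contains the quantitative results, Section~\ref{sec:ex} the examples, and Section~\ref{sec:disc} the limits of the theory. The longer proofs are in the appendices. The letters $c,c'$ denote positive universal constants whose values may change.

\section{Characterization of instance optimality in probability}\label{sec:char}

\subsection{The framework}

Let $E$ be a real Banach space and $\Sigma\subset E$ a nonempty set. A \emph{scheme} with $m\ge1$ measurements assigns to each point $\omega$ of a probability space a linear map $M_\omega:E\to\R^m$ and a decoder $\Delta_\omega:\R^m\to E$. We only require that $\omega\mapsto M_\omega x$ and $(\omega,y)\mapsto\norm{x-\Delta_\omega(y)}$ be measurable for each $x$, and we drop the index $\omega$. In finite dimension $M$ is a random matrix. In infinite dimension it need not be continuous, which allows measurements against white noise.

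The scheme is \emph{$(C,\delta)$-instance optimal} if
\begin{equation}\label{eq:iop}
\forall x\in E,\qquad \Pb\big(\norm{x-\Delta(Mx)}\le C\,d(x,\Sigma)\big)\ge1-\delta .
\end{equation}
By Fubini's theorem, \eqref{eq:iop} remains true for a random $x$ that is independent of $\omega$ and lies in a finite-dimensional subspace. We write $m_C(\Sigma)$ for the least $m$ allowing a $(C,1/3)$-instance optimal scheme, so that $m_*(\Sigma)=\inf_Cm_C(\Sigma)$.

\subsection{Two properties of a model}

\subsubsection{The Assouad dimension}

A set is \emph{$r$-separated} if its points are at mutual distance at least $r$. For $\lambda\ge1$, let $N(\lambda)$ be the supremum, over all $r>0$ and all closed balls of radius $\lambda r$, of the size of an $r$-separated subset of $\Sigma$ in the ball. For $\lambda>1$ put
\[
\dim_\lambda\Sigma=\frac{\log N(\lambda)}{\log\lambda}.
\]
Up to a universal factor, $\dim_2\Sigma$ is the usual doubling dimension. Grouping the points of an $r$-separated set around a maximal $\lambda'r$-separated subset gives $N(\lambda\lambda')\le N(\lambda)N(\lambda')$. Hence
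\begin{equation}\label{eq:submult}
N(t)\le N(\lambda)\,t^{\dim_\lambda\Sigma}\qquad(t\ge1,\ \lambda>1).
\end{equation}
It follows that $\dim_\lambda\Sigma$ tends to its infimum as $\lambda\to\infty$. The limit is the Assouad dimension $\dA\Sigma$. It is finite if and only if $N(2)$ is finite.

\subsubsection{The Averaged RIP}

Let $\K$ be the cone of functions $\Phi:E\to\R_+$ which, on every finite subset of $E$, are limits of finite sums $\sum_j|f_j(\cdot)|^{1/2}$ with linear forms $f_j$. Such functions are subadditive and satisfy $\Phi(tx)=|t|^{1/2}\Phi(x)$. The typical example is $\Phi(x)=\Ex|\xi(x)|^{1/2}$ for a random linear form $\xi$, when this is finite. It belongs to $\K$ because a closed convex cone in finite dimension contains the mean of any integrable random vector with values in it.

We say that $\Sigma$ satisfies the \emph{Averaged RIP} with constant $\kappa\ge1$ if some $\Phi\in\K$ satisfies
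\begin{equation}\label{eq:arip}
\forall x\in E,\ \ \Phi(x)^2\le\norm{x},\qquad\qquad\forall v\in\sms,\ \ \Phi(v)^2\ge\norm{v}/\kappa .
\end{equation}
This is an upper-RIP on the whole space together with a lower-RIP on $\sms$, for an operator with values in an $L^{1/2}$ space. No number of measurements appears in it.

If $E$ is a Hilbert space or an $L^p$ space with $1\le p\le2$, there is a random linear form such that $\xi(x)$ has the law of $\norm{x}$ times a fixed Gaussian or $p$-stable variable. Hence $\norm{\cdot}^{1/2}\in\K$, and \emph{every model satisfies the Averaged RIP with $\kappa=1$}. By equivalence of norms, every model in a finite-dimensional space satisfies it with some $\kappa$.

\subsection{Necessity of the two properties}

\begin{theorem}\label{thm:dim}
Suppose that a scheme with $m$ measurements is $(C,1-\pi)$-instance optimal for some $\pi>0$. Then, with $L=\lceil2m/\pi\rceil$,
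\[
\forall\lambda\ge1,\qquad N(\lambda)\le\frac2\pi\big(6(C+1)L^2\lambda\big)^m .
\]
In particular $\dA\Sigma\le m$.
\end{theorem}

\begin{theorem}\label{thm:arip}
Suppose that a scheme with $m$ measurements is $(C,1/3)$-instance optimal. Then $\Sigma$ satisfies the Averaged RIP with $\kappa=10^5(C+1)m^2$.
\end{theorem}

The difficulty in both statements is that $M$ has no natural scale, since it can be composed with any invertible matrix. The proofs perturb the signal by a random combination of sampled directions. The image of this perturbation defines a norm on the measurements, and an exchangeability argument shows that $M$ is bounded in probability for that norm.

Theorem~\ref{thm:arip} is analogous to a theorem of Andoni, Krauthgamer and Razenshteyn \cite{AKR}: a norm whose distances can be estimated from sketches of few \emph{bits} embeds into $L^p$ for $p<1$. Here the measurements are real numbers, the scheme estimates no distance, and the proof is different.

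\subsection{Sufficiency of the two properties}\label{sec:suff}

\paragraph{The encoder.} As in \cite{Ind}, we use stable measurements. Let $\Phi$ satisfy \eqref{eq:arip}. The function $e^{-\Phi}$ is continuous. It is positive definite, because $e^{-|t|^{1/2}}$ is and this property passes to products and limits. Bochner's theorem on finite-dimensional subspaces and Kolmogorov's extension theorem on a Hamel basis give a random linear form $\xi$ with $\Ex e^{i\xi(x)}=e^{-\Phi(x)}$. Thus
\begin{equation}\label{eq:rows}
\xi(x)\text{ has the law of }\Phi(x)^2S,\quad\text{where $S$ has a density at most $1$ and }\Pb(|S|>t)\le2/\sqrt t .
\end{equation}
Here $S$ has characteristic function $e^{-|t|^{1/2}}$. The density bound follows from Fourier inversion, and the tail bound from $\Pb(|S|>2/u)\le u^{-1}\int_{-u}^u(1-e^{-|t|^{1/2}})\,dt$. The rows of $M$ are $m$ independent copies of $\xi$. Only \eqref{eq:rows} will be used, so in a Hilbert space one may take Gaussian rows instead.

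\paragraph{The decoder.} Assume $\dA\Sigma<\infty$, and fix $K\ge2$ and an integer $1\le\ell\le m$. For $j\in\mathbb Z$ let $\Net_j$ be a maximal $2^j$-separated subset of $\Sigma$. It is countable. Given $y\in\R^m$, call $z\in\Net_j$ a \emph{witness at level $j$} if at least $\ell$ coordinates of $y-Mz$ have modulus at most $K2^j$. At each level having a witness, let $z_j$ be the first one in a fixed enumeration.

The decoder returns the finest witness. If there is a smallest level with a witness, $\Delta(y)$ is the corresponding $z_j$. If the levels with a witness are unbounded below and the $z_j$ stay bounded as $j\to-\infty$, then $\Delta(y)$ is a cluster point of this sequence.\footnote{Bounded subsets of $\Sigma$ are totally bounded, so a cluster point exists. To select one measurably, choose for $i=1,2,\dots$ the first ball of radius $2^{-i}$, centered in a countable dense subset of $\Sigma$, that contains infinitely many of the terms kept so far, and keep those terms.} In all other cases $\Delta(y)$ is a fixed point of $\Sigma$.

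\begin{proposition}\label{prop:dec}
For every $\Lambda\ge8\kappa$, $x\in E$ and $e\in\R^m$, this scheme satisfies
\[
\norm{x-\Delta(Mx+e)}\le3\Lambda\big(d(x,\Sigma)+\norm{e}_\infty\big)
\]
except with probability at most
\begin{equation}\label{eq:fail}
2^m\Big(\frac4{\sqrt K}\Big)^{m-\ell+1}+2^m\sum_{t\ge0}(t+1)\,N(2^{t+1}\Lambda)\Big(\frac{8\kappa K}{2^t\Lambda}\Big)^{\ell}.
\end{equation}
\end{proposition}

Summing small-ball probabilities over distant shells is the method of \cite{IN}. The chaining argument that accompanies it there is not available to us, because a stable process can be unbounded on a ball of $\Sigma$. Searching for the finest witness avoids the problem: the proof needs an upper bound on $M$ at a single vector.

\begin{theorem}\label{thm:suff}
Suppose that $\Sigma$ satisfies the Averaged RIP and that $m>\dA\Sigma$. For every $\delta>0$ there are $C<\infty$ and a scheme with $m$ measurements such that
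\[
\forall x\in E,\ \forall e\in\R^m,\qquad\Pb\Big(\norm{x-\Delta(Mx+e)}\le C\big(d(x,\Sigma)+\norm e_\infty\big)\Big)\ge1-\delta .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:submult}, $N(t)\le At^a$ for some $a<m$ and $A<\infty$. Take $\ell=m$, and $K$ so large that the first term of \eqref{eq:fail} is at most $\delta/2$. The series then converges and is $O(\Lambda^{a-m})$, so the second term is at most $\delta/2$ for large $\Lambda$.
\end{proof}

The decoder is noise-blind: it uses neither $d(x,\Sigma)$ nor the size of $e$.

\subsection{Main theorem}

Theorems~\ref{thm:dim}, \ref{thm:arip} and \ref{thm:suff} together give the characterization.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a nonempty subset of a real Banach space. Then $m_*(\Sigma)<\infty$ if and only if $\dA\Sigma<\infty$ and $\Sigma$ satisfies the Averaged RIP. In that case:
\begin{itemize}
\item if $m>\dA\Sigma$, then for every $\delta>0$ there is a $(C,\delta)$-instance optimal scheme with $m$ measurements and $C<\infty$;
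\item if $m<\dA\Sigma$, there is none, for any $\delta<1$ and any $C<\infty$.
\end{itemize}
In particular \eqref{eq:main} holds.
\end{theorem}

\begin{remark}
All the bounds above are independent of the dimension of $E$. For a sequence of finite-dimensional problems $(E_n,\Sigma_n)$, one can therefore take $m$ and $C$ independent of $n$ if and only if $\dim_2\Sigma_n$ and the Averaged RIP constants can be bounded independently of $n$.
\end{remark}

The theorem also identifies the norms for which the dimension alone decides.

\begin{corollary}
Let $E\ne\{0\}$ be separable. Every model of finite Assouad dimension has $m_*<\infty$ if and only if the set $E$ itself satisfies the Averaged RIP. Otherwise $E$ contains a model with $\dA\Sigma=0$ and $m_*(\Sigma)=\infty$. This happens for $E=\ell^p$, $2<p<\infty$.
\end{corollary}

\begin{proof}
If $E$ satisfies \eqref{eq:arip}, so does every model. Conversely, let $a$ be a unit vector, let $(v_j)_{j\ge1}$ be dense in the unit sphere, and put $\Sigma=\{4^ja,\ 4^ja+v_j:\ j\ge1\}$. This is a union of two bi-Lipschitz copies of $\{4^j\}$, so $N(\lambda)=O(\log2\lambda)$ and $\dA\Sigma=0$. If $m_*(\Sigma)<\infty$, the lower bound in \eqref{eq:arip} holds at every $v_j$. It extends to $E$ by continuity and homogeneity of $\Phi$.

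For the last claim, Khintchine's inequality shows that every $\Phi\in\K$ satisfies $\Ex\,\Phi(\sum_{i\le n}\pm e_i)\ge c\,n^{-3/4}\sum_{i\le n}\Phi(e_i)$, with independent random signs. In $\ell^p$, \eqref{eq:arip} would then force $\kappa\ge c\,n^{1/2-1/p}$ for all $n$.
\end{proof}

\section{The number of measurements for a given constant}\label{sec:quant}

\subsection{General norms}

Close to the threshold, the constant may be large. For instance $k$-sparse vectors have Assouad dimension $k$, whereas a constant independent of $n$ requires $k\log(n/k)$ measurements up to a constant factor \cite{DIPW}. The function $\lambda\mapsto\dim_\lambda\Sigma$ describes this trade-off for every model.

\begin{theorem}\label{thm:tradeoff}
There is a universal constant $C_0$ such that the following holds.
\begin{enumerate}
\item For every model and every $C\ge5$, $\ m_C(\Sigma)\ge\frac16\dim_C\Sigma$.
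\item Suppose that $\Sigma$ satisfies the Averaged RIP with constant $\kappa$, that $C\ge C_0\kappa^4$ and that $m\ge32(1+\dim_C\Sigma)$. Then the scheme of Section~\ref{sec:suff}, with suitable $K$ and $\ell$, is $(C,3C^{-m/32})$-instance optimal.
\end{enumerate}
In particular, in a Hilbert space or in $L^p$ with $1\le p\le2$, $m_C(\Sigma)$ is within universal factors of $1+\dim_C\Sigma$ for every model and every $C\ge C_0$.
\end{theorem}

For fixed $C$, the order of magnitude agrees with \cite{IN,BIPRW} in the cases they treat. The theorem applies to all models, has no additive error term, and gives the dependence on $C$.

\subsection{$\ell^2/\ell^2$ instance optimality with a constant close to one}

\begin{theorem}\label{thm:l2}
Let $E$ be a Hilbert space, $0<\epsilon\le1$ and $0<\delta\le1/3$. If
\[
m\ge c\,\frac{\dim_2\Sigma+\log(1/\delta)}{\epsilon},
\]
then the Gaussian encoder with $m$ rows has a decoder that is $(1+\epsilon,\delta)$-instance optimal.
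\end{theorem}

For $k$-sparse vectors this is $O(\epsilon^{-1}k\log(en/k))$, which Price and Woodruff \cite{PW} proved to be necessary for every scheme when $\epsilon$ is not too small. The rate $1/\epsilon$ is thus available for every model, with no convexity or algebraic structure. The decoder returns the midpoint of two points of $\Sigma$. The idea of leaving a nonconvex model in this way comes from statistical aggregation \cite{Aud,KRV}.

\section{Examples}\label{sec:ex}

\subsection{Models with a rational parametrization}

The next lemma combines Dudley's random separation argument \cite{Dud} with a count of sign patterns. See \cite{ZK} for related covering bounds.

\begin{lemma}\label{lem:rat}
Let $E$ be a Hilbert space or an $L^p$ space, $1\le p\le2$. Let $\Sigma$ be a union of $J$ sets of the form $\{P(\theta)/Q(\theta):\theta\in U\}$. Here $U\subset\R^q$, $P$ is a polynomial with coefficients in $E$, $Q$ is a real polynomial that is positive on $U$, and both have degree at most $D$, with $D\ge2$. Then
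\[
\dA\Sigma\le q,\qquad\dim_2\Sigma\le c\,(q\log D+\log J).
\]
\end{lemma}

\begin{proof}
Consider $N$ points of one of the $J$ sets that are $r$-separated and lie in a ball $B(a,\lambda r)$. Let $\xi$ satisfy \eqref{eq:rows} with $\Phi^2=\norm\cdot$, and let $t$ be independent and uniform on $I=[-256\lambda r,256\lambda r]$. For two of the points $z,z'$, with probability at least $1/2$ the numbers $\xi(z-a)$ and $\xi(z'-a)$ lie in $I$ and differ by at least $r/8$. So the test $z\mapsto\operatorname{sign}(\xi(z-a)-t)$ separates them with probability at least $2^{-13}/\lambda$. By a union bound, some family of $s=q+\lceil2^{14}\lambda\log N\rceil$ tests separates all pairs.

Each test is the sign of a polynomial in $\theta$ of degree at most $D$. By Warren's theorem \cite[Corollary 2.1]{GJ}, $s\ge q$ such polynomials take at most $(8eDs/q)^q$ sign patterns in $\{-,0,+\}^s$. Hence $u=q^{-1}\log N$ satisfies $e^u\le cD\lambda(1+u)$, and $u\le\log(D\lambda)+\log\log(D\lambda)+c$. Multiplying $N$ by $J$ bounds $N(\lambda)$, and both claims follow.
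\end{proof}

\paragraph{Sparse vectors and low-rank tensors.} For $k$-sparse vectors the lemma gives $m_*\le k+1$ and $\dim_2\Sigma\le ck\log(en/k)$. For tensors of order $s\ge2$, side $n$ and canonical rank at most $r$, it gives $\dim_2\Sigma\le c\,snr\log s$, with no assumption on the factors.

\paragraph{Covariance matrices with sparse inverse.} Let $\Sigma$ consist of the positive definite $n\times n$ matrices ($n\ge2$) whose inverse has at most $k$ nonzero entries on or above the diagonal, with the Frobenius norm. For this model, uniform instance optimality with substantial dimension reduction is impossible \cite{BDPPG}. Compressive guarantees under bounds on the spectrum appear in \cite{VLGG}. By Cramer's rule, Lemma~\ref{lem:rat} applies with $q=k$, $D=n$ and $J\le n^{2k}$. Hence $k+1$ measurements give a finite constant, and $O(\epsilon^{-1}k\log n)$ measurements give the constant $1+\epsilon$, whatever the condition number.

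\subsection{Infinite-dimensional examples}

\paragraph{Gaussian mixtures.} Let $\varphi(t)=e^{-|t|^2/2}$ on $\R^n$. Let $\Sigma\subset L^1(\R^n)$ be the set of convex combinations of $k$ functions $\varphi(\cdot-\mu_i)$ with $|\mu_i|\le R$.

\begin{lemma}\label{lem:gmm}
For this model, $\dA\Sigma\le k(n+1)-1$ and $\dim_2\Sigma\le c\,kn\log(k+n+R)$.
\end{lemma}

So $k(n+1)$ measurements give instance optimality in total variation, and $O(kn\log(k+n+R))$ measurements give it with a universal constant. The means may be arbitrarily close to each other. For comparison, \cite{BDPPG} obtains a H\"older-type bound from more than $2k(n+1)$ measurements, and \cite{GBKT} uses about $k^2n$ random Fourier features for separated means. Those two guarantees are uniform, and ours is not.

\paragraph{The number of parameters is not the threshold.} Let $\Sigma\subset L^2(\R^2)$ consist of the indicator functions of the unit disks centered in $[0,1]^2$. The distance between two of them is comparable to the square root of the distance between their centers, so $\dA\Sigma=4$. For this two-parameter model, five measurements suffice and three do not.

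\paragraph{Neither is the box-counting dimension.} Let $(e_{j,i})$ be orthonormal and let $\Sigma=\{0\}\cup\{2^{-j}e_{j,i}:1\le i\le j\}$. This compact set has box-counting dimension $0$, but $N(2)=\infty$. No finite number of measurements suffices.

\section{Discussion and outlooks}\label{sec:disc}

Instance optimality in probability is governed by a metric quantity, the Assouad dimension, and a linear property, the Averaged RIP. Several questions are not covered by these results.

\paragraph{Integer dimensions.} When $\dA\Sigma$ is an integer, both values in \eqref{eq:main} occur. A line needs one measurement. Two parallel lines need two, since a linear form maps two long parallel segments onto nearly the same interval. We do not have a geometric criterion for the critical case.

\paragraph{Two norms and task-oriented decoders.} The framework of \cite{BDPPG} allows different pseudo-norms for the error and for the distance to the model. We have treated a single norm, which includes the $\ell^2/\ell^2$ and $\ell^1/\ell^1$ problems. The characterization for two unrelated pseudo-norms remains open.

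\paragraph{Noise that depends on the operator.} In Theorem~\ref{thm:suff}, the noise $e$ is arbitrary but fixed before $M$ is drawn. Does the same threshold hold in every norm for a noise-blind decoder when $e$ may depend on $M$?

\paragraph{Practical schemes.} As in \cite{BDPPG}, the decoders are ideal, and we make no claim about their running time. The measurements are also unconstrained. The results give a benchmark for efficient decoders and for physically realizable operators.

\begin{thebibliography}{99}\small

\bibitem{ABDKR} G.~Alberti, H.~B\"olcskei, C.~De~Lellis, G.~Koliander and E.~Riegler. Lossless analog compression. \emph{IEEE Trans. Inform. Theory}, 65, 2019.

\bibitem{AKR} A.~Andoni, R.~Krauthgamer and I.~Razenshteyn. Sketching and embedding are equivalent for norms. \emph{SIAM J. Comput.}, 47, 2018.

\bibitem{Aud} J.-Y.~Audibert. Progressive mixture rules are deviation suboptimal. In \emph{NIPS}, 2007.

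\bibitem{BIPRW} A.~Backurs, P.~Indyk, E.~Price, I.~Razenshteyn and D.~P.~Woodruff. Nearly-optimal bounds for sparse recovery in generic norms, with applications to $k$-median sketching. arXiv:1504.01076, 2015.

\bibitem{BGS} K.~Bara\'nski, Y.~Gutman and A.~\'Spiewak. Regularity of almost-surely injective projections in Euclidean spaces. arXiv:2301.11918, 2023.

\bibitem{BDPPG} A.~Bourrier, M.~E.~Davies, T.~Peleg, P.~P\'erez and R.~Gribonval. Fundamental performance limits for ideal decoders in high-dimensional linear inverse problems. \emph{IEEE Trans. Inform. Theory}, 60, 2014. arXiv:1311.6239.

\bibitem{CDD} A.~Cohen, W.~Dahmen and R.~DeVore. Compressed sensing and best $k$-term approximation. \emph{J. Amer. Math. Soc.}, 22, 2009.

\bibitem{DIPW} K.~Do~Ba, P.~Indyk, E.~Price and D.~P.~Woodruff. Lower bounds for sparse recovery. In \emph{SODA}, 2010.

\bibitem{DWYZ} N.~Doss, Y.~Wu, P.~Yang and H.~H.~Zhou. Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Ann. Statist.}, 51, 2023.

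\bibitem{Dud} R.~M.~Dudley. Central limit theorems for empirical measures. \emph{Ann. Probab.}, 6, 1978.

\bibitem{FH} D.-J.~Feng and H.~Hu. Dimension theory of iterated function systems. \emph{Comm. Pure Appl. Math.}, 62, 2009.

\bibitem{GJ} P.~W.~Goldberg and M.~R.~Jerrum. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Machine Learning}, 18, 1995.

\bibitem{GBKT} R.~Gribonval, G.~Blanchard, N.~Keriven and Y.~Traonmilin. Statistical learning guarantees for compressive clustering and compressive mixture modeling. arXiv:2004.08085, 2020.

\bibitem{Ind} P.~Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. \emph{J. ACM}, 53, 2006.

\bibitem{IN} P.~Indyk and A.~Naor. Nearest-neighbor-preserving embeddings. \emph{ACM Trans. Algorithms}, 3, 2007.

\bibitem{JKDP} A.~Jalal, S.~Karmalkar, A.~G.~Dimakis and E.~Price. Instance-optimal compressed sensing via posterior sampling. In \emph{ICML}, 2021.

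\bibitem{KRV} V.~Kanade, P.~Rebeschini and T.~Va\v{s}kevi\v{c}ius. Exponential tail local Rademacher complexity risk bounds without the Bernstein condition. \emph{J. Mach. Learn. Res.}, 25, 2024.

\bibitem{KG} N.~Keriven and R.~Gribonval. Instance optimal decoding and the restricted isometry property. hal-01718411, 2018.

\bibitem{LMPV} C.~Liaw, A.~Mehrabian, Y.~Plan and R.~Vershynin. A simple tool for bounding the deviation of random matrices on geometric sets. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2169, 2017.

\bibitem{Mic} C.~A.~Micchelli. A constructive approach to Kergin interpolation in $\R^k$: multivariate B-splines and Lagrange interpolation. \emph{Rocky Mountain J. Math.}, 10, 1980.

\bibitem{PW} E.~Price and D.~P.~Woodruff. $(1+\epsilon)$-approximate sparse recovery. In \emph{FOCS}, 2011.

\bibitem{PDG} G.~Puy, M.~E.~Davies and R.~Gribonval. Recipes for stable linear embeddings from Hilbert spaces to $\R^m$. \emph{IEEE Trans. Inform. Theory}, 63, 2017.

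\bibitem{Rob} J.~C.~Robinson. \emph{Dimensions, Embeddings, and Attractors}. Cambridge University Press, 2011.

\bibitem{VLGG} T.~Vayer, E.~Lasalle, R.~Gribonval and P.~Gon\c{c}alves. Compressive recovery of sparse precision matrices. Preprint, 2023.

\bibitem{ZK} Y.~Zhang and J.~Kileel. Covering number of real algebraic varieties and beyond: improved bounds and applications. Preprint, 2023.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:dim}}

We use the classical construction of Auerbach bases. Given finitely many vectors of $\R^m$, choose among them a basis of their span whose parallelepiped has maximal volume. By Cramer's rule, each of the vectors has coordinates in $[-1,1]$ in this basis.

\begin{lemma}\label{lem:span}
Let $u_0,\dots,u_L$ be i.i.d.\ random vectors of $\R^m$. With probability at least $1-m/(L+1)$, $u_0$ is a linear combination of at most $m$ of the vectors $u_1,\dots,u_L$, with coefficients in $[-1,1]$.
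\end{lemma}

\begin{proof}
Call an index bad if its vector is not such a combination of the others. Bad indices belong to any basis of maximal volume, so there are at most $m$ of them. By symmetry, all indices are bad with the same probability.
\end{proof}

Let $z_1,\dots,z_N\in\Sigma$ be $r$-separated in $B(a,\lambda r)$, and put $h_i=z_i-a$. Let $I_0,\dots,I_L$ be uniform on $\{1,\dots,N\}$ and $\theta_1,\dots,\theta_L$ uniform on $[-1,1]$, all independent and independent of the scheme. Define
\[
x=z_{I_0}+\eta\sum_{l=1}^L\theta_lh_{I_l},\qquad\eta=\frac1{3(C+1)L\lambda}.
\]
Then $d(x,\Sigma)\le\norm{x-z_{I_0}}\le r/(3(C+1))$. So, with probability at least $\pi$,
\begin{equation}\label{eq:ident}
\norm{\Delta(Mx)-z_{I_0}}\le r/3 .
\end{equation}

Fix $\omega$ and $I_1,\dots,I_L$. Put $u_i=Mh_i$, $U=\sum_{l\ge1}\theta_lu_{I_l}$ and $Z=\sum_{l\ge1}[-1,1]\,u_{I_l}$. The sets $A_i=\{y:\norm{\Delta(Ma+y)-z_i}\le r/3\}$ are disjoint, and \eqref{eq:ident} means that $u_{I_0}+\eta U\in A_{I_0}$.

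Let $V$ be the span of $Z$, of dimension $q\le m$. Choose a basis $b_1,\dots,b_q$ of maximal volume among $u_{I_1},\dots,u_{I_L}$ and put $P=\sum_s[-1,1]\,b_s$, so that $Z\subset LP$. Normalize Lebesgue measure on $V$ so that $P$ has volume $1$. Since $U$ is the sum of a uniform point of $P$ and an independent vector, its density is at most $1$. If $u_i\in Z$, the vector $u_i+\eta U$ lies in $2LP$ and has density at most $\eta^{-q}$. By disjointness of the $A_i$,
\[
\sum_{i:\,u_i\in Z}\Pb(u_i+\eta U\in A_i)\le(2L/\eta)^q\le(2L/\eta)^m .
\]
Lemma~\ref{lem:span}, applied for each $\omega$, gives $\Pb(u_{I_0}\notin Z)\le m/(L+1)\le\pi/2$. Therefore $\pi\le\pi/2+(2L/\eta)^m/N$, which is the claimed bound. \qed

\section{Proof of Theorem~\ref{thm:arip}}

Put $\gamma=(288\,m\sqrt{C+1})^{-1}$, so that $\gamma^{-2}\le10^5(C+1)m^2$. Let $F$ be a finite set of unit vectors, and $F_0\subset F$ the set of those that are multiples of an element of $\sms$. Let $\K_F\subset\R^F$ be the closed convex cone generated by the vectors $(|f(w)|^{1/2})_{w\in F}$, where $f$ is a linear form. The main step is the following claim.

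\medskip\noindent\textbf{Claim.} \emph{For every probability measure $\mu$ on $F$ there is $\Phi\in\K_F$ such that $\int\Phi\,d\mu\le1$ and $\Phi\ge\gamma$ on $F_0$.}

\paragraph{A random norm on the measurements.} Let $\mu'$ be the average of $\mu$ and the uniform measure on $F$. Let $w_0,w_1,\dots$ be i.i.d.\ with law $\mu'$, independent of the scheme, and put
\[
Q=\sum_{l\ge1}l^{-3}(Mw_l)(Mw_l)^T .
\]
Almost surely every element of $F$ occurs among $w_1,w_2,\dots$, so the range of $Q$ is $M(\operatorname{span}F)$. For $x\in\operatorname{span}F$ define
\[
q(x)=\norm{(Q^\dagger)^{1/2}Mx}_2=\min\Big\{\Big(\sum_{l\ge1}l^3t_l^2\Big)^{1/2}:\ Mx=\sum_{l\ge1}t_lMw_l\Big\},\qquad\Psi(x)=\Ex\,q(x)^{1/2},
\]
where $Q^\dagger$ is the pseudo-inverse. If $g$ is an independent standard Gaussian vector of $\R^m$, then $\Psi(x)=c\,\Ex|\langle g,(Q^\dagger)^{1/2}Mx\rangle|^{1/2}$. So $\Psi\in\K_F$ as soon as it is finite on $F$.

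\paragraph{Upper bound.} Let $T$ be the least $L\ge1$ such that $Mw_0$ is a combination of at most $m$ of $Mw_1,\dots,Mw_L$ with coefficients in $[-1,1]$. Then $q(w_0)\le\sqrt m\,T^{3/2}$. By Lemma~\ref{lem:span}, $\Pb(T>t)\le m/t$ for all $t>0$. Hence
\[
\int\Psi\,d\mu'\le m^{1/4}\,\Ex T^{3/4}\le m^{1/4}\int_0^\infty\tfrac34t^{-1/4}\min(1,m/t)\,dt=4m .
\]
Thus $\Psi$ is finite on $F$, and $\int\Psi\,d\mu\le8m$.

\paragraph{Lower bound.} Let $v\in F_0$, and write $z-z'=rv$ with $z,z'\in\Sigma$ and $r>0$. With independent standard Gaussian variables $g_l$, put
\[
W=\sigma\sum_{l\ge1}l^{-3/2}g_lw_l,\qquad\sigma=\frac r{72(C+1)} .
\]
We have $\Ex\norm W\le3\sigma$, so $(C+1)\norm W<r/2$ with probability at least $11/12$. Let $A=\{y:\norm{\Delta(y)-z}<r/2\}$. Instance optimality at $z+W$ and at $z'+W$ gives
\[
\Pb\big(M(z+W)\in A\big)\ge\tfrac7{12},\qquad\Pb\big(M(z'+W)\in A\big)\le\tfrac5{12}.
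\]
Given $\omega$ and $(w_l)$, these two measurement vectors are Gaussian with covariance $\sigma^2Q$, and their means differ by $rMv$. The total variation distance between their laws is at most $\min(1,rq(v)/(2\sigma))$. Since $\min(1,t)\le\sqrt t$,
\[
\tfrac16\le\Ex\min\big(1,36(C+1)q(v)\big)\le6\sqrt{C+1}\;\Psi(v).
\]
The function $\Phi=\Psi/(8m)$ proves the claim.

\paragraph{Conclusion.} We show that $\K_F$ meets the compact box $B=\{\phi\in\R^F:\gamma\mathbf 1_{F_0}\le\phi\le1\}$. Otherwise there is $h\in\R^F$ such that $\langle h,\cdot\rangle$ is nonpositive on $\K_F$ and positive on $B$. Writing $h=h_+-h_-$, its minimum on $B$ is
\[
\gamma\sum_{F_0}h_+-\sum_Fh_->0 .
\]
Apply the claim with $\mu$ proportional to $h_-$, or with any $\mu$ if $h_-=0$. The resulting $\Phi$ satisfies $\langle h,\Phi\rangle\ge\gamma\sum_{F_0}h_+-\sum_Fh_->0$, a contradiction.

Now consider the functions from the unit sphere of $E$ to $[0,1]$ whose restriction to $F$ lies in $\K_F\cap B$. They form a nonempty compact set for the product topology, and these sets decrease as $F$ grows. Their intersection is therefore nonempty. Any element of it, extended by $\Phi(tx)=|t|^{1/2}\Phi(x)$, belongs to $\K$ and satisfies \eqref{eq:arip} with $\kappa=\gamma^{-2}$. \qed

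\section{Proof of Proposition~\ref{prop:dec}}

Put $\tau=d(x,\Sigma)+\norm e_\infty$, and let $s=2^{j_0}$ be any power of two larger than $\tau$. By maximality of $\Net_{j_0}$, there is $z^*\in\Net_{j_0}$ with $\norm{x-z^*}\le2s$. Let $y=Mx+e$.

\paragraph{The point $z^*$ is a witness.} The $i$th coordinate of $y-Mz^*$ exceeds $Ks$ in modulus only if $|\xi_i(x-z^*)|>Ks/2$. Since $\Phi(x-z^*)^2\le2s$, this has probability at most $\Pb(|S|>K/4)\le4/\sqrt K$. If $z^*$ is not a witness at level $j_0$, it happens for at least $m-\ell+1$ independent coordinates. This accounts for the first term of \eqref{eq:fail}.

\paragraph{There is no distant witness at this level or below.} Let $j\le j_0$ and $z\in\Net_j$, with $R=\norm{z-z^*}>\Lambda s\ge8\kappa s$. By subadditivity and \eqref{eq:arip},
\[
\Phi(x-z)\ge\Phi(z-z^*)-\Phi(x-z^*)\ge\sqrt{R/\kappa}-\sqrt{2s}\ge\tfrac12\sqrt{R/\kappa}.
\]
Each coordinate of $y-Mz$ therefore has density at most $4\kappa/R$. So $z$ is a witness at level $j$ with probability at most $2^m(8\kappa K2^j/R)^\ell$.

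For integers $a,b\ge0$, consider the points of $\Net_{j_0-a}$ with $2^b\Lambda s<R\le2^{b+1}\Lambda s$. There are at most $N(2^{a+b+1}\Lambda)$ of them, and each is a witness with probability at most $2^m\big(8\kappa K/(2^{a+b}\Lambda)\big)^\ell$. There are $t+1$ pairs with $a+b=t$. A union bound gives the second term of \eqref{eq:fail}.

\paragraph{Conclusion.} Outside these two events, level $j_0$ has a witness, and every witness at a level $j\le j_0$ is within $\Lambda s$ of $z^*$. So is $\Delta(y)$, and thus $\norm{x-\Delta(y)}\le(\Lambda+2)s$.

If $\tau>0$, take $s\le2\tau$ and use $2\Lambda+4\le3\Lambda$. If $\tau=0$, note that the bound \eqref{eq:fail} does not depend on $s$. The events $\{\norm{x-\Delta(y)}\le(\Lambda+2)s\}$ decrease to $\{\Delta(y)=x\}$ as $s\to0$, which gives the result. \qed

\section{Proof of Theorem~\ref{thm:tradeoff}}

\paragraph{Lower bound.} We superpose scales as in \cite{DIPW,BIPRW}. Their discretization step is replaced by an entropy inequality for self-similar measures, in the spirit of \cite{FH}.

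Take a $(C,1/3)$-instance optimal scheme, and points $z_i=a+h_i$ of $\Sigma$, $1\le i\le N$, that are $r$-separated with $\norm{h_i}\le Cr$. Let $I_0,I_1,\dots$ be i.i.d.\ uniform indices, and put
\[
X=\sum_{l\ge0}\sigma^lh_{I_l},\qquad\sigma=\frac1{4(C+1)C}.
\]
Then $\norm{a+X-z_{I_0}}\le r/(3(C+1))$. As in \eqref{eq:ident}, the scheme recovers $I_0$ from $MX$ with probability at least $2/3$.

Fix $\omega$. The bounded vector $Y=MX$ satisfies $Y=Mh_{I_0}+\sigma Y'$, where $Y'$ has the law of $Y$ and is independent of $I_0$. Let $G$ be an independent standard Gaussian vector, and $H(t)$ the differential entropy of $Y+tG$. For $t>0$ it is finite and nondecreasing. The mutual information therefore satisfies
\[
\mathrm I(I_0;Y+tG)=H(t)-\big(H(t/\sigma)+m\log\sigma\big)\le m\log(1/\sigma).
\]
Mutual information is lower semicontinuous under weak convergence, so letting $t\to0$ gives $\mathrm I(I_0;Y)\le m\log(1/\sigma)$. Fano's inequality, averaged over $\omega$, yields
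\[
\tfrac23\log N\le\log2+m\log(1/\sigma)\le(1+3m)\log C,
\]
because $1/\sigma\le C^3$ for $C\ge5$. Hence $\dim_C\Sigma\le6m$.

\paragraph{Upper bound.} We make no attempt to optimize constants, and take $C_0=2^{64}$. Apply Proposition~\ref{prop:dec} with $\Lambda=C/3$, $K=C^{1/4}$ and $\ell=\lceil m/2\rceil$. Since $m-\ell+1\ge m/2$, the first term of \eqref{eq:fail} is at most $(16\,C^{-1/8})^{m/2}\le C^{-m/32}$.

For the second term, put $D=\dim_C\Sigma$. By \eqref{eq:submult}, $N(2^{t+1}\Lambda)\le N(2^tC)\le(2^tC)^{2D}$. Also $2^m\le4^\ell$, and $\kappa\le C^{1/4}$ gives
\[
4\cdot\frac{8\kappa K}{2^t\Lambda}\le\frac{96}{2^t\sqrt C}\le(2^tC)^{-1/4}.
\]
As $\ell\ge16(1+D)$, we have $\ell/4-2D\ge\ell/8\ge2$. The second term is thus at most $C^{-\ell/8}\sum_t(t+1)4^{-t}\le2C^{-m/16}$. \qed

\section{Proof of Theorem~\ref{thm:l2}}

Put $\tau=d(x,\Sigma)$, $D=\dim_2\Sigma$ and $\eta=\epsilon/(34C_0^2)$. Split the rows into two blocks of comparable size.

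\paragraph{Localization.} By \eqref{eq:submult}, $\dim_{C_0}\Sigma\le2D$. Theorem~\ref{thm:tradeoff}, applied to the first block, gives a point $x_0\in\overline\Sigma$ such that $r=\norm{x-x_0}$ satisfies $\tau\le r\le C_0\tau$ with probability at least $1-\delta/2$. We condition on such an outcome.

From now on $M$ denotes the second block.\footnote{To keep the decoder measurable, $M$ is evaluated on the separable space spanned by $\Sigma$ through its expansion in an orthonormal basis. This agrees with $M$ almost surely at any fixed vector.} It has $m'$ rows and is normalized so that $\Ex\norm{Mu}_2^2=\norm u^2$. The decoder computes $\hat r=\norm{Mx-Mx_0}_2$ and returns $x_0$ if $\hat r=0$. This settles the case $r=0$, so we assume $r>0$. With probability at least $1-\delta/4$ we have $r/2\le\hat r\le2r$.

Let $\Sigma_0$ be a countable dense subset of $\Sigma$. Put $L(z)=\norm{x-z}^2$ and $\hat L(z)=\norm{Mx-Mz}_2^2$. For the analysis, fix $z^*\in\Sigma_0$ with $L(z^*)\le\tau^2+\eta r^2$. Then $\norm{x-z^*}\le2r$. The set $\Sigma'=\Sigma_0\cap B(x_0,6\hat r)$, which the decoder knows, contains $z^*$ and is contained in $B(z^*,15r)$.

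\paragraph{A deviation bound.} We claim that with probability at least $1-\delta/4$, every $z\in\Sigma_0\cap B(z^*,15r)$ satisfies
\begin{equation}\label{eq:dev}
\big|\hat L(z)-\hat L(z^*)-L(z)+L(z^*)\big|\le\tfrac1{40}\norm{z-z^*}^2+\eta r^2 .
\end{equation}
We use the matrix deviation inequality \cite{LMPV}. For a bounded countable set $T$ and $u\ge0$, it states that with probability at least $1-2e^{-u^2}$,
\[
\sup_{h\in T}\big|\norm{Mh}_2-\norm h\big|\le\frac c{\sqrt{m'}}\Big(\Ex\sup_{h\in T}|\xi(h)|+u\sup_{h\in T}\norm h\Big),
\]
where $\xi$ is a standard Gaussian linear form.

For $R>0$ let $T_R=\{(z-z^*)/R:\ z\in\Sigma_0\cap B(z^*,R)\}$. This set contains $0$, and its covering number at radius $t\le1$ is at most $N(1/t)\le(2/t)^D$. By Dudley's entropy integral, $\Ex\sup_{T_R}|\xi|\le c\sqrt D$. Apply the inequality to $T=T_R\cup(T_R+b)\cup(T_R-b)$, where $b=(x-z^*)/r$. For $u\ge1$ its right-hand side is at most $\beta=c(\sqrt D+u)/\sqrt{m'}$. If $\beta\le1$, squared norms on $T$ are preserved to within $7\beta$. By polarization, the left-hand side of \eqref{eq:dev} is then at most $7\beta(R^2+Rr)$ on $\Sigma_0\cap B(z^*,R)$.

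Take $R_j=2^j\sqrt\eta\,r$ and $u_j^2=\log(16/\delta)+j$, for $j$ from $0$ up to the first index with $R_j\ge15r$. The failure probabilities add up to at most $\delta/4$. The assumption on $m$ allows us to suppose that $m'\ge A(D+\log(16/\delta))/\eta$, with $A$ a universal constant as large as we wish. Then
\[
\beta_j\le c\sqrt{\eta(1+j)/A}\le\frac{c\,R_j}{r\sqrt A}.
\]
Since $R_j\le30r$, for large $A$ we get $\beta_j\le1$ and $7\beta_j(R_j^2+R_jr)\le R_j^2/160$. Given $z$, use the least $j$ with $\norm{z-z^*}\le R_j$. Either $j=0$ or $R_j<2\norm{z-z^*}$, and \eqref{eq:dev} follows in both cases.

\paragraph{The midpoint.} The decoder forms the set
\[
\A=\big\{z\in\Sigma':\ \forall z'\in\Sigma',\ \hat L(z)\le\hat L(z')+\tfrac1{40}\norm{z-z'}^2+8\eta\hat r^2\big\}.
\]
If $\A$ is empty, it returns $x_0$. Otherwise let $\rho$ be the diameter of $\A$. The decoder takes the first pair $z_1,z_2\in\A$ with $\norm{z_1-z_2}\ge\rho/2$ and returns $\hat x=(z_1+z_2)/2$.

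On the events above, $z^*\in\A$. This follows from \eqref{eq:dev}, since $L(z^*)\le L(z')+\eta r^2$ and $2\eta r^2\le8\eta\hat r^2$. For $z\in\A$, taking $z'=z^*$ and using \eqref{eq:dev} again gives
\[
L(z)\le L(z^*)+\tfrac1{20}\norm{z-z^*}^2+33\eta r^2\le\tau^2+34\eta r^2+\rho^2/20 .
\]
By the parallelogram identity,
\[
L(\hat x)=\frac{L(z_1)+L(z_2)}2-\frac{\norm{z_1-z_2}^2}4\le\tau^2+34\eta r^2+\frac{\rho^2}{20}-\frac{\rho^2}{16}\le(1+\epsilon)\tau^2 .
\]
The total failure probability is at most $\delta$. \qed

\section{Proof of Lemma~\ref{lem:gmm}}

We show that $\Sigma$ is bi-Lipschitz equivalent to a polynomial model. Comparing mixtures through their moments is a standard approach; see \cite{DWYZ}. Put $b=k+n+R$. Below, $A$ denotes quantities bounded by $\exp(b^c)$.

An element of $\sms$ has the form $v=\varphi*\nu$, where $\nu$ is a signed measure carried by points $\mu_0,\dots,\mu_{2k-1}$ of the ball $B_R$. Let $[\nu]=\max_{|\alpha|<2k}|\int\mu^\alpha\,d\nu|$.

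\paragraph{Moments control $v$.} A smooth function $\psi$ agrees at the points $\mu_i$ with its Kergin interpolant \cite{Mic},
\[
\mu\mapsto\sum_{j<2k}\int_{S_j}D^j\psi(s_0\mu_0+\dots+s_j\mu_j)[\mu-\mu_0,\dots,\mu-\mu_{j-1}]\,ds ,
\]
where $S_j$ is the standard simplex, of volume $1/j!$. This is a polynomial of degree less than $2k$. Summing the moduli of its coefficients gives
\begin{equation}\label{eq:kergin}
\Big|\int\psi\,d\nu\Big|\le e^{n(1+R)}\,[\nu]\,\max_{|\alpha|<2k}\ \sup_{B_R}|\partial^\alpha\psi| .
\end{equation}

Expand $\varphi(t-\mu)=\sum_{j\ge0}\psi_{t,j}(\mu)$ into homogeneous polynomials in $\mu$, and put $R'=R+\sqrt n$. For complex $\mu$ with $|\mu|\le2R'$ we have $|\varphi(t-\mu)|\le e^{2R'^2-|t|^2/4}$. Hence $|\psi_{t,j}|\le2^{-j}e^{2R'^2-|t|^2/4}$ on the complex ball of radius $R'$. By Cauchy's estimates on unit polydiscs and \eqref{eq:kergin}, the functions $v_j(t)=\int\psi_{t,j}\,d\nu$ satisfy
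\begin{equation}\label{eq:vj}
|v_j(t)|\le A\,2^{-j}\,[\nu]\,e^{-|t|^2/4},\qquad v=\sum_{j\ge0}v_j .
\end{equation}

\paragraph{The norm of $v$ controls the moments.} The Hermite polynomials satisfy $\int\mathrm{He}_\alpha(t)\varphi(t-\mu)\,dt=(2\pi)^{n/2}\mu^\alpha$, and $|\mathrm{He}_\alpha(t)|\le A(1+|t|)^{2k}$ for $|\alpha|<2k$. Split the integral of $\mathrm{He}_\alpha v$ at $|t|=L$, and use \eqref{eq:vj} on the outer part. This gives
\[
[\nu]\le A(1+L)^{2k}\norm v_1+A\,e^{-L^2/8}\,[\nu],
\]
with $A$ independent of $L$. For $L=b^{c'}$ with $c'$ large, the last term is at most $[\nu]/2$. Hence $[\nu]\le A\norm v_1$.

\paragraph{Truncation.} Together with \eqref{eq:vj}, this gives $\norm{\sum_{j>D}v_j}_1\le\frac12\norm v_1$ for an integer $1\le D\le b^c$ that does not depend on $v$. Replacing $\varphi(t-\mu)$ by $\sum_{j\le D}\psi_{t,j}(\mu)$ in every mixture therefore multiplies distances in $\Sigma$ by factors between $1/2$ and $3/2$. So $N(\lambda)\le N'(6\lambda)$, where $N'$ is the packing function of the truncated model.

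The truncated model is parametrized by a polynomial with coefficients in $L^1$, of degree at most $D+1$ in the $kn$ coordinates of the means and $k-1$ weights. Lemma~\ref{lem:rat} and \eqref{eq:submult} give both bounds. \qed

\end{document}
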